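\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\Wo}{W^{1,p}_0(\Omega)}

\title[Sobolev remainder and the Brezis--Peletier problem]{A sharp remainder in the $L^p$ Sobolev inequality and the Brezis--Peletier problem for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, for all $1<p<N$, the Sobolev inequality with a weak-norm remainder conjectured by Bianchi and Egnell. Our constant is optimal for balls. A localized form of the inequality solves the Brezis--Peletier problem for least energy solutions of the $p$-Laplace equation in any smooth bounded domain: we find the concentration point, the blow-up rate and the asymptotics of the energy.
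\end{abstract}
\maketitle

\section{\bf Introduction and main results}

\subsection{The set up}
Let $1<p<N$, let $\omega_N$ be the volume of the unit ball of $\R^N$, and put
\begin{gather*}
p'=\frac p{p-1},\qquad p^*=\frac{Np}{N-p},\qquad \nu=\frac{N-p}{p-1},\qquad \kappa=N\omega_N\nu^{p-1},\\
\bar p=\frac{N(p-1)}{N-p}=\frac N\nu,\qquad \bar q=\frac{N(p-1)}{N-1}.
\end{gather*}
With $S$ the best Sobolev constant, the functional
\begin{equation}
\D[u]:=\|\nabla u\|_p^p-S\|u\|_{p^*}^p
\end{equation}
is nonnegative. By \cite{au,ta} it vanishes on the multiples, translates and dilates of
$$U(x)=(1+|x|^{p'})^{-\frac{N-p}p}.$$
We ask how small $\D[u]$ can be when $u$ vanishes outside a set $\Omega$ of finite measure. Two problems depend on the answer.

The first concerns remainder terms. For $p=2$, Brezis and Nirenberg \cite{bn} bounded $\D[u]$ from below by $c\|u\|_q^2$ for $q<\bar p$. Brezis and Lieb \cite{bl} reached the endpoint, with the weak $L^{\bar p}$ norm of $u$ and the weak $L^{\bar q}$ norm of $\nabla u$, and raised the question of the sharp constants, even for a ball. For general $p$, Egnell, Pacella and Tricarico \cite{ept} showed that $\D[u]\ge c\|u\|_q^p$ holds for $q<\bar p$ and fails for $q=\bar p$. Bianchi and Egnell \cite{be} then conjectured that
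\begin{equation}\label{conj}
\D[u]\ge c\,\|u\|_{\bar p,\infty}^p,\qquad u\in\Wo,
\end{equation}
for all $1<p<N$. Here $\|f\|_{q,\infty}=\sup_{t>0}t\,|\{|f|>t\}|^{1/q}$.

The best result known to us is due to Deng and Tian \cite{dt}, who also describe earlier work of Zhou and Zou for $p\ge\sqrt N$. Using the stability theorem of Figalli and Zhang \cite{fz}, they prove \eqref{conj} for $p\ge2$, with a constant that is not explicit. For $\frac{2N}{N+1}<p<2$ their bound has the extra factor $(\|u\|_{\bar p,\infty}/\|u\|_{p^*})^{2-p}$, which tends to zero along optimizing sequences.

The second problem concerns blow-up. Let $\Omega$ be a smooth bounded domain, let $W\in C(\overline\Omega)$, and for small $\alpha>0$ consider
\begin{equation}\label{problems}
S_\alpha=\inf_{u}\frac{\|\nabla u\|_p^p}{\|u\|_{p^*-\alpha}^p},\qquad
\lambda(\alpha)=\inf_{u}\frac{\D[u]-\alpha\int_\Omega W|u|^p\dx}{\|u\|_{p^*}^p},
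\end{equation}
where $0\ne u\in\Wo$. For $p=2$ and constant $W$, Brezis and Peletier \cite{bp} conjectured that the Robin function governs the place and the rate of blow-up as $\alpha\to0$. This was proved by Han \cite{han} and Rey \cite{rey}. For the location of minimizers and for energy asymptotics see \cite{fw,fgm,fkk}.

For $p\ne2$ the Green representation formula and the Kelvin transform are not available. Radial solutions in a ball were analysed in \cite{kp}, and concentration at some point of $\overline\Omega$ is known in general \cite{gp,fm}. The regular part of the Green function enters the existence theory for $N<p^2$ in \cite{ae2}. To our knowledge, neither the point nor the rate has been determined in a general domain for any $p\neq2$.

We solve both problems, starting from an idea of Das, Kova\v{r}\'{\i}k and Pinchover \cite{dkp}. They study weak perturbations of a critical operator $-\Delta_p+V$ whose ground state decays like $|x|^{-\nu}$. Cutting off such a ground state at distance $R$ costs an energy of order $R^{-\nu}$, as a capacity estimate shows \cite[Appendix A]{dkp}. The weak coupling law comes from balancing this cost against the perturbation. We treat $\D$ as a critical functional with ground state $U$. We split $u$ at the level where its rearrangement touches a multiple of $|x|^{-\nu}$ from below. This removes the term $S\|u\|_{p^*}^p$ and leaves only the cost of the cut-off, which we compute with its exact constant. Table \ref{table} summarizes the consequences for \eqref{problems}.

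\begin{table}[h]
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
Quantity & Dimension & Leading order & Concentration point\\
\hline\hline
$S_\alpha-S$ & $N>p$ & $\alpha|\log\alpha|$ & minimum of $\tau$\\
\hline
$-\lambda(\alpha)$ & $N>p^2$ & $\alpha^{(N-p)/(N-p^2)}$ & maximum of $W\tau^{-p/\nu}$\\
\hline
$-\lambda(\alpha)$ & $N=p^2$ & $\exp(-(c+o(1))/\alpha)$ & maximum of $W/\tau$\\
\hline
$-\lambda(\alpha)$ & $p<N<p^2$ & $0$ for small $\alpha$ & ---\\
\hline
\end{tabular}
\medskip
\caption{Here $\max W>0$ and $\tau$ is defined in \eqref{robin}. The last row follows from \cite{ept}.}\label{table}
\end{table}

\subsection{Main results}
We begin with the conjecture \eqref{conj}.

\begin{thm}\label{thm-rem}
Let $1<p<N$, let $\Omega\subset\R^N$ be open with finite measure, and let $0\ne u\in\Wo$. Then
\begin{equation}\label{weak}
\D[u]>(p-1)N\nu^{p-1}\omega_N^{p/N}\,|\Omega|^{-\nu/N}\,\|u\|_{\bar p,\infty}^p .
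\end{equation}
If $\Omega$ is a ball, the constant is optimal. Moreover, there is $c(N,p)>0$ such that
\begin{equation}\label{weakgrad}
\D[u]\ge c(N,p)\,|\Omega|^{-\nu/N}\,\|\nabla u\|_{\bar q,\infty}^p .
\end{equation}
\end{thm}

In the next two theorems $\Omega$ is a smooth bounded domain. For $x\in\Omega$ let $G_x$ be the Green function, normalized by $-\Delta_pG_x=\kappa\delta_x$ in $\Omega$ and $G_x=0$ on $\partial\Omega$. The {\em $p$-Robin function} is
\begin{equation}\label{robin}
\tau(x)=\lim_{y\to x}\big(|y-x|^{-\nu}-G_x(y)\big).
\end{equation}
We set $\tau=\infty$ on $\partial\Omega$ and $\tau_\Omega=\inf\tau$. By Lemma \ref{lem-robin} the limit exists and $\tau_\Omega>0$. A sequence $(u_n)$ {\em concentrates at} $x_0$ if $|u_n|^{p^*}/\|u_n\|_{p^*}^{p^*}\rightharpoonup\delta_{x_0}$.

\begin{thm}\label{thm-sub}
Let $1<p<N$ and let $w_\alpha>0$ be a minimizer for $S_\alpha$, normalized so that
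\begin{equation}\label{eq-sub}
-\Delta_pw_\alpha=N\nu^{p-1}w_\alpha^{p^*-1-\alpha}\quad\text{in }\Omega .
\end{equation}
\begin{enumerate}
\item Every sequence $\alpha\to0_+$ has a subsequence along which $w_\alpha$ concentrates at a point $x_0\in\Omega$ with $\tau(x_0)=\tau_\Omega$, and
$$\|w_\alpha\|_\infty^{1/(p-1)}\,w_\alpha\to G_{x_0}\quad\text{in }C^1_{\rm loc}(\overline\Omega\setminus\{x_0\}).$$
\item We have
$$\lim_{\alpha\to0_+}\alpha\,\|w_\alpha\|_\infty^{p'}=L:=\frac{p^*\kappa\,\tau_\Omega}{\|\nabla U\|_p^p}\,.$$
\item With $\varrho=U^{p^*}/\|U\|_{p^*}^{p^*}$ and $b=\bar p^{-1}\int_{\R^N}\varrho\log\varrho\dx$,
$$\log\frac{S_\alpha}S=\frac{(p-1)\alpha}{p^*}\Big(\log\frac L\alpha+1+b+o(1)\Big).$$
\end{enumerate}
\end{thm}

\begin{thm}\label{thm-weak}
Let $N\ge p^2$, let $W\in C(\overline\Omega)$ with $\max W>0$, and put $M=\sup_\Omega W\tau^{-p/\nu}$. Let $u_\alpha\ge0$ be a minimizer for $\lambda(\alpha)$ with $\|u_\alpha\|_{p^*}=\|U\|_{p^*}$. Every sequence $\alpha\to0_+$ has a subsequence along which $u_\alpha$ concentrates at a point $x_0\in\Omega$ where $M$ is attained. Moreover:
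\begin{enumerate}
\item If $N>p^2$, then, with $K=M\|U\|_p^p\,((p-1)\kappa)^{-p/\nu}$,
$$\lim_{\alpha\to0_+}\alpha^{-\frac{N-p}{N-p^2}}\lambda(\alpha)=-\frac{\nu-p}{p\,\|U\|_{p^*}^p}\Big(\frac{pK}\nu\Big)^{\frac{N-p}{N-p^2}},$$
and along the subsequence
$$\alpha\,\|u_\alpha\|_\infty^{\frac{p(N-p^2)}{(p-1)(N-p)}}\to\frac{(N-p)\,\kappa\,\tau(x_0)}{p\,\|U\|_p^p\,W(x_0)}\,.$$
\item If $N=p^2$, then
$$\lim_{\alpha\to0_+}\alpha\log|\lambda(\alpha)|=-\frac{(p-1)p^p}M\,.$$
\end{enumerate}
\end{thm}

Section \ref{sec-rem} contains the proof of Theorem \ref{thm-rem}. In Section \ref{sec-conc} we obtain matching lower and upper bounds on $\D$ along concentrating sequences. Theorems \ref{thm-sub} and \ref{thm-weak} are deduced from them in Sections \ref{sec-sub} and \ref{sec-weak}.

\begin{rems}\label{rems}\
\begin{enumerate}
\item For $\bar p>1$, the papers \cite{bl,dt} use the equivalent norm $\sup_A|A|^{1/\bar p-1}\int_A|u|\dx$. For this norm the optimal constant on a ball is the one in \eqref{weak} multiplied by $(1-1/\bar p)^p$. For $p=2$ this gives $\frac{4(N-2)}N\omega_N^{2/N}|\Omega|^{-(N-2)/N}$. Appendix \ref{app} gives the optimal constant on a ball in the gradient inequality of \cite{bl}.
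\item If $p\le\frac{2N}{N+1}$, then $\bar p\le1$ and $\|\cdot\|_{\bar p,\infty}$ is only a quasi-norm. Theorem \ref{thm-rem} includes this range.
\item For $p=2$, Theorems \ref{thm-sub} and \ref{thm-weak} recover the results of \cite{han,rey,fw,fkk} for minimizers.
\item Besides \cite{dkp}, we borrow three devices from the case $p=2$. The extension of a rearranged function by the fundamental solution is from \cite{bl}. The detection of the Robin function through capacities of level sets is from \cite{fgm}. Our test functions come from Hersch's harmonic transplantation \cite{he}; see also \cite{fl}.
\end{enumerate}
\end{rems}

\subsection{Preliminaries and notation}
Functions in $\Wo$ are extended by zero, and $B_r=B_r(0)$. We write $u^*$ for the symmetric decreasing rearrangement of $|u|$, regarded also as a function of $r=|x|$. Thus
\begin{equation}\label{norm}
\|u\|_{\bar p,\infty}=\omega_N^{\nu/N}\sup_{r>0}r^\nu u^*(r).
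\end{equation}
Let $f\in W^{1,p}(\R^N)$ satisfy $|\{f\ne0\}|\le|B_R|$ and $|\{f\ge t\}|\ge|B_r|$ with $t,r>0$. Then $r<R$ and $t\le\int_r^R|(f^*)'|$. The inequalities of H\"older and P\'olya--Szeg\H{o} therefore give
\begin{equation}\label{cap}
\|\nabla f\|_p^p\ge\kappa\,t^p\,(r^{-\nu}-R^{-\nu})^{1-p}.
\end{equation}
By strict convexity,
\begin{equation}\label{convex}
(r^{-\nu}-a)^{1-p}>r^{N-p}+(p-1)\,a\,r^{\nu p}\qquad\text{for }0<a<r^{-\nu}.
\end{equation}
We will use the following known results.

\smallskip
\noindent{\bf (P1)} {\em Optimizers} \cite{au,ta,li}. We have $-\Delta_pU=N\nu^{p-1}U^{p^*-1}$, and the integral of this function is $\kappa$. Suppose that $u_n\ge0$, $\|u_n\|_{p^*}=\|U\|_{p^*}$ and $\D[u_n]\to0$. Then along a subsequence there are $\eps_n>0$ and $z_n\in\R^N$ with
\begin{equation}\label{rescale}
\tilde u_n:=\eps_n^{(N-p)/p}u_n(z_n+\eps_n\,\cdot\,)\to U\quad\text{in }L^{p^*}(\R^N).
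\end{equation}
The infimum $\lambda(\alpha)$ is attained if $-S<\lambda(\alpha)<0$; see \cite{li,gv}.

\smallskip
\noindent{\bf (P2)} {\em Isolated singularities} \cite{se,kv}. Let $w\ge0$ be $p$-harmonic in a punctured neighborhood of $x$. Then for some $\gamma\ge0$ the function $w-\gamma|\cdot-x|^{-\nu}$ is bounded near $x$, its gradient is $o(|\cdot-x|^{-\nu-1})$, and $-\Delta_pw=\kappa\gamma^{p-1}\delta_x$. If $\Omega$ is smooth and bounded, there is exactly one such function in $\Omega\setminus\{x\}$ with $\gamma=1$ and zero boundary values. This is $G_x$.

\smallskip
\noindent{\bf (P3)} {\em Regularity} \cite{se,tr,gv,lb}. Let $0\le f\in W^{1,p}(B_\rho)$.
\begin{enumerate}
\item[(a)] If $-\Delta_pf\le1$, then $\sup_{B_{\rho/2}}f\le C(N,p,q,\rho)(1+\|f\|_{L^q(B_\rho)})$ for every $q>0$.
\item[(b)] If $-\Delta_pf\le k(f^{p-1}+f^{p^*-1})$ and $\|f\|_{L^{p^*}(B_\rho)}\le\eta_0(N,p,k)$, then Moser iteration gives $\sup_{B_{\rho/2}}f\le C(N,p,k,\rho)\|f\|_{L^{p^*}(B_\rho)}$.
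\item[(c)] Bounded functions with bounded $p$-Laplacian satisfy uniform $C^{1,\sigma}$ estimates for some $\sigma>0$. These hold in the interior and up to any smooth part of the boundary on which the functions vanish.
\end{enumerate}
The zero extension of a nonnegative solution of a Dirichlet problem is a subsolution, so (a) and (b) apply across $\partial\Omega$.

\section{\bf The remainder inequality}\label{sec-rem}

Let $0\le u\in\Wo$, and let $r>0$ be such that $t=u^*(r)>0$. Define
\begin{equation}\label{Qr}
Q_r[u]=\int_\Omega|\nabla\min\{u,t\}|^p\dx-\kappa\,t^pr^{N-p},\qquad
u^{(r)}(x)=\begin{cases}u^*(x),&|x|\le r,\\ t\,(r/|x|)^\nu,&|x|>r.\end{cases}
\end{equation}
If $u=u^*$, then $Q_r[u]=\int_{B_r^c}|\nabla u|^p-(\nu/r)^{p-1}\int_{\partial B_r}u^p$. This is a critical functional with ground state $|x|^{-\nu}$, and it takes the place of the functional $Q_0$ of \cite{dkp}.

\begin{lem}\label{lem-split}
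We have $Q_r[u]\le\D[u]+S\big(\|u\|_{p^*}^p-\|u^{(r)}\|_{p^*}^p\big)$.
\end{lem}

\begin{proof}
The rearrangement of $(u-t)_+$ is $(u^*-t)_+$, so $\int_{B_r}|\nabla u^*|^p\le\int_{\{u>t\}}|\nabla u|^p$. A computation gives $\int_{B_r^c}|\nabla u^{(r)}|^p=\kappa t^pr^{N-p}$. By the Sobolev inequality,
$$S\|u^{(r)}\|_{p^*}^p\le\int_{\{u>t\}}|\nabla u|^p\dx+\kappa t^pr^{N-p}=\|\nabla u\|_p^p-Q_r[u].\qedhere$$
\end{proof}

For $\eps,R>0$ put
$$V_\eps(x)=\eps^{-\nu}U(x/\eps)=(\eps^{p'}+|x|^{p'})^{-\nu/p'},\qquad\psi_{\eps,R}=(V_\eps-V_\eps(R))_+ .$$

\begin{lem}\label{lem-psi}
We have $\limsup_{\eps\to0}\D[\psi_{\eps,R}]\le(p-1)\kappa R^{-\nu}$.
\end{lem}

\begin{proof}
As $\eps\to0$, the function $|\nabla V_\eps|$ increases to $\nu|x|^{-\nu-1}$. Hence
$$\|\nabla\psi_{\eps,R}\|_p^p=\|\nabla V_\eps\|_p^p-\kappa R^{-\nu}+o(1).$$
The convexity of $\|\cdot\|_{p^*}^p$ and the Euler--Lagrange equation of $V_\eps$ give
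\begin{equation}\label{tangent}
S\|V_\eps-g\|_{p^*}^p\ge S\|V_\eps\|_{p^*}^p-p\int_{\R^N}(-\Delta_pV_\eps)\,g\dx,\qquad g\in L^{p^*}(\R^N).
\end{equation}
Take $g=\min\{V_\eps,V_\eps(R)\}\le R^{-\nu}$. The function $-\Delta_pV_\eps$ is positive and has integral $\kappa$, so the last integral is at most $\kappa R^{-\nu}$. The claim follows because $\D[V_\eps]=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-rem}]
We may assume that $u\ge0$. Let $|\Omega|=|B_R|$. By \eqref{norm}, inequality \eqref{weak} is the same as
\begin{equation}\label{weak2}
\D[u]>(p-1)\kappa R^{-\nu}\sup_{r>0}\big(r^\nu u^*(r)\big)^p.
\end{equation}
The function $r^\nu u^*(r)$ is continuous on $(0,\infty)$ and vanishes for $r\ge R$. It is $O(r^{\nu/p})$ as $r\to0$, because $u\in L^{p^*}$. It therefore attains its maximum at some $r\in(0,R)$. For this $r$ we have $u^*\le u^{(r)}$ everywhere. With $t=u^*(r)$, Lemma \ref{lem-split}, \eqref{cap} and \eqref{convex} give
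$$\D[u]\ge Q_r[u]\ge\kappa t^p\big[(r^{-\nu}-R^{-\nu})^{1-p}-r^{N-p}\big]>(p-1)\kappa R^{-\nu}(r^\nu t)^p .$$
This is \eqref{weak2}.

Let $\Omega=B_R$. For $r<R$ we have $r^\nu\psi_{\eps,R}(r)\to1-(r/R)^\nu$ as $\eps\to0$, and $r$ can be taken arbitrarily small. By Lemma \ref{lem-psi} the constant is optimal. If $\bar p>1$, the norm in Remarks \ref{rems}(1) is at most $(1-1/\bar p)^{-1}\|u\|_{\bar p,\infty}$. The same functions and the same limits, with $A=B_r$, show that the constant stated there is optimal too.

To prove \eqref{weakgrad} we may assume by scaling that $R=1$ and $\D[u]=1$. Then $u^*(r)\le Cr^{-\nu}$ with $C=C(N,p)$. Let $0<t<\sup u^*$ and choose $r$ with $u^*(r)=t$. Then $t^pr^{N-p}=t(r^\nu t)^{p-1}\le Ct$, and
$$\|u\|_{p^*}^p-\|u^{(r)}\|_{p^*}^p\le\|u^*\|_{L^{p^*}(B_r^c)}^p\le\big\|\min\{t,C|x|^{-\nu}\}\big\|_{p^*}^p=C't .$$
Lemma \ref{lem-split} gives $\int|\nabla\min\{u,t\}|^p\le1+Ct$. By monotone convergence this holds for all $t>0$. We conclude as in \cite{b6}. For $s\ge1$ and $t=s^{p/(\bar p+1)}$,
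$$|\{|\nabla u|>s\}|\le|\{u>t\}|+s^{-p}(1+Ct)\le Cs^{-p\bar p/(\bar p+1)}=Cs^{-\bar q}.$$
For $s<1$ the same bound follows from $|\Omega|=\omega_N$.
\end{proof}

\section{\bf Concentrating sequences}\label{sec-conc}

In Sections \ref{sec-conc}--\ref{sec-weak}, $\Omega$ is a smooth bounded domain. The comparison principle gives $G_x\le|\cdot-x|^{-\nu}$. Testing the equation with truncations of $G_x$ gives
\begin{equation}\label{coarea}
\int_\Omega f(G_x)|\nabla G_x|^p\,\mathrm{d}y=\kappa\int_0^\infty f(t)\,\mathrm{d}t\qquad\text{for Borel }f\ge0 .
\end{equation}
The next lemma is of a known type, cf.\ \cite{fl,ae1}. We prove it in order to cover all $p$.

\begin{lem}\label{lem-robin}
Let $x\in\Omega$. The limit \eqref{robin} exists and is finite. For all $t\ge0$ and $\rho>0$,
\begin{align}
t+\tau(x)&\ge\big(\omega_N/|\{G_x>t\}|\big)^{\nu/N},\label{level}\\
\tau(x)&\ge\rho^{-\nu}\Big[\big(|B_\rho|/|\Omega\cap B_\rho(x)|\big)^{\nu/N}-1\Big].\label{density}
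\end{align}
In particular, $\tau_\Omega\ge(\omega_N/|\Omega|)^{\nu/N}$.
\end{lem}

\begin{proof}
Let $x=0$, $G=G_0$, $h=G-|y|^{-\nu}$ and $m(r)=\min_{\partial B_r}h$. By (P2), $h$ is bounded near $0$. Compare $G$ with $(1-\eta)|y|^{-\nu}+m(r)$ and let $\eta\to0_+$. This shows that $h\ge m(r)$ in $B_r\setminus\{0\}$. So $m$ is monotone and has a finite limit at $0$.

The function $h$ is a difference of $p$-harmonic functions, and $\nabla h=o(|y|^{-\nu-1})$. Hence for small $r$ it solves in $B_{2r}\setminus B_{r/2}$ a linear equation in divergence form whose ellipticity ratio is bounded independently of $r$. Harnack's inequality for $h-m(2r)$ gives
$$\max_{\partial B_r}h-m(2r)\le C\big(m(r)-m(2r)\big)\to0 .$$
Thus $h$ has a limit at $0$.

Let $|\{G>t\}|=|B_R|$. For large $T$, the function $\min\{G,T\}-\min\{G,t\}$ equals $T-t$ on a ball $B_r$ with $r^{-\nu}=T+\tau(0)+o(1)$. By \eqref{coarea} its energy is $\kappa(T-t)$. So \eqref{cap} gives $T-t\le r^{-\nu}-R^{-\nu}$, and \eqref{level} follows as $T\to\infty$. For $t=\rho^{-\nu}$ we have $\{G>t\}\subset\Omega\cap B_\rho$, which gives \eqref{density}.
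\end{proof}

\subsection{\bf Lower bounds}
The main step is a local version of \eqref{weak2}, in which $\tau(x_0)$ replaces $R^{-\nu}$.

\begin{prop}\label{prop-local}
Let $0\le v_n\in\Wo$ concentrate at $x_0\in\overline\Omega$, with $\D[v_n]=1$ and $\|v_n\|_{p^*}\to\infty$. Then:
\begin{enumerate}
\item[(a)] $(v_n)$ is bounded in $L^{p^*}(\Omega\setminus B_\delta(x_0))$ for every $\delta>0$;
\item[(b)] $\displaystyle\lim_{\rho\to0}\ \limsup_{n\to\infty}\ \sup_{0<r\le\rho}\big(r^\nu v_n^*(r)\big)^p\le\frac1{(p-1)\kappa\,\tau(x_0)}$.
\end{enumerate}
\end{prop}

The proof rests on two lemmas.

\begin{lem}\label{lem-green}
Let $x_0\in\Omega$ and $0\le w_n\in\Wo$. Assume that $\mu_n=-\Delta_pw_n$ are nonnegative measures in $\Omega$ with $\mu_n(\Omega)\to\kappa$. Assume also that outside any neighborhood of $x_0$ they are, for large $n$, functions tending to zero uniformly. Then $w_n\to G_{x_0}$ in $C^1_{\rm loc}(\overline\Omega\setminus\{x_0\})$.
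\end{lem}

\begin{proof}
Testing with $\min\{w_n,t\}$ gives $\|\nabla\min\{w_n,t\}\|_p^p\le t\mu_n(\Omega)$. By the Sobolev inequality $(w_n)$ is bounded in $L^{\bar p,\infty}$, hence in $L^q(\Omega)$ for $q<\bar p$. By (P3)(a) and (c), every subsequence has a further subsequence converging in $C^1_{\rm loc}(\overline\Omega\setminus\{x_0\})$. The limit $w$ is nonnegative, $p$-harmonic in $\Omega\setminus\{x_0\}$, and zero on $\partial\Omega$. If $\chi\in C_c^\infty(\Omega)$ equals $1$ near $x_0$, then
$$\int_\Omega|\nabla w|^{p-2}\nabla w\cdot\nabla\chi\dx=\lim_{n\to\infty}\int_\Omega\chi\,\mathrm{d}\mu_n=\kappa .$$
Thus $\gamma=1$ in (P2), and $w=G_{x_0}$.
\end{proof}

\begin{lem}\label{lem-cap}
Let $x_0\in\overline\Omega$ and $0<a<\tau(x_0)$. There is $\delta>0$ with the following property. If $f\in\Wo$ and $f\ge t>0$ on a subset of $B_\delta(x_0)$ of measure $|B_r|>0$, then
$$\|\nabla f\|_p^p\ge\kappa t^p\big(r^{N-p}+(p-1)\,a\,r^{\nu p}\big).$$
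\end{lem}

\begin{proof}
Let first $x_0\in\Omega$, and suppose that the claim fails. Then there are sets $E_n\subset B_{1/n}(x_0)$ with $|E_n|=|B_{r_n}|>0$ and
\begin{equation}\label{contra}
\kappa T_n^{1-p}:=\min\big\{\|\nabla f\|_p^p:f\in\Wo,\ f\ge1\text{ a.e.\ on }E_n\big\}<\kappa\big(r_n^{N-p}+(p-1)ar_n^{\nu p}\big).
\end{equation}
By truncation, the minimizer $f_n$ takes values in $[0,1]$. Put $w_n=T_nf_n$. By minimality, the integral $\int|\nabla w_n|^{p-2}\nabla w_n\cdot\nabla\zeta$ is nonnegative if $\zeta\in\Wo$ is nonnegative, and it vanishes if $\zeta=0$ a.e.\ on $E_n$. Applying the second fact to $\zeta-kf_n$ we get
\begin{equation}\label{flux}
\int_\Omega|\nabla w_n|^{p-2}\nabla w_n\cdot\nabla\zeta\dx=k\kappa\qquad\text{if $\zeta$ equals the constant $k$ a.e.\ on }E_n .
\end{equation}
So, for large $n$, $-\Delta_pw_n$ is a nonnegative measure of mass $\kappa$ supported in $\overline{E_n}$, and Lemma \ref{lem-green} applies.

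Since $a<\tau(x_0)$, we can fix a small $\rho$ such that $G_{x_0}<s:=\rho^{-\nu}-a$ on $\partial B_\rho(x_0)$. For large $n$ we have $w_n\le s$ on this sphere, and hence outside it by the maximum principle. If $T_n>s$, then \eqref{flux} gives $\|\nabla(w_n-s)_+\|_p^p=\kappa(T_n-s)$, and \eqref{cap} gives $T_n-s\le r_n^{-\nu}-\rho^{-\nu}$. This inequality also holds if $T_n\le s$, because $r_n<\rho$. Hence $T_n\le r_n^{-\nu}-a$. In view of \eqref{convex}, this contradicts \eqref{contra}.

Now let $x_0\in\partial\Omega$. Choose $\rho$ so small that $|\Omega\cap B_\rho(x_0)|<\frac23|B_\rho|$ and $\rho^{-\nu}((3/2)^{\nu/N}-1)>a$. Choose a smooth bounded domain $\Omega'\supset\overline\Omega$ with $|\Omega'\cap B_\rho(x_0)|<\frac23|B_\rho|$. By \eqref{density} the Robin function of $\Omega'$ exceeds $a$ at $x_0$. The first part of the proof, applied in $\Omega'$, gives the claim.
\end{proof}

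\begin{proof}[\bf Proof of Proposition \ref{prop-local}]
Let $x_0=0$. By \eqref{weak2},
\begin{equation}\label{apriori}
v_n^*(r)\le Cr^{-\nu}.
\end{equation}
For $0\ne v\in L^{p^*}(\R^N)$ and measurable $A$, the inequality $1-(1-\theta)^{p/p^*}\le\theta$ on $[0,1]$ gives
\begin{equation}\label{tail}
\|v\|_{p^*}^p-\|v\|_{L^{p^*}(A)}^p\le\|v\|_{p^*}^{p-p^*}\,\|v\|_{L^{p^*}(A^c)}^{p^*}.
\end{equation}

(a) Write $v=v_n$ and $Y(\rho)=\|v\|^p_{L^{p^*}(B_\rho^c)}$. Let $\delta/2\le\rho<\rho'\le\delta$. Choose radial cut-offs $\chi_i=1-\eta_i^p$, $i=1,2$, with $0\le\eta_i\le1$ and $|\nabla\eta_i|\le2/(\rho'-\rho)$, such that $\chi_1=1$ in $B_\rho$, $\chi_2=1$ outside $B_{\rho'}$, and $\chi_1\chi_2=0$. Convexity, with weights $\chi_i$ and $1-\chi_i$, gives
$$|\nabla(\chi_iv)|^p\le\chi_i|\nabla v|^p+p^pv^p|\nabla\eta_i|^p .$$
We add the Sobolev inequalities for $\chi_1v$ and $\chi_2v$ and use $\D[v]=1$:
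$$S\|v\|_{L^{p^*}(B_\rho)}^p+SY(\rho')\le1+S\|v\|_{p^*}^p+C(\rho'-\rho)^{-p}\int_{B_\rho^c}v^p\dx .$$
By \eqref{tail} and concentration, $\|v\|_{p^*}^p-\|v\|^p_{L^{p^*}(B_\rho)}\le\frac14Y(\rho)$ for large $n$, uniformly in $\rho\geq\delta/2$. By \eqref{apriori}, $\|v\|_q\le C$ for a fixed $0<q<\min\{p,\bar p\}$. H\"older's inequality then gives $\int_{B_\rho^c}v^p\le CY(\rho)^\theta$ for some $\theta\in(0,1)$. By Young's inequality,
$$Y(\rho')\le\tfrac12Y(\rho)+C_\delta(\rho'-\rho)^{-m},\qquad m=\frac p{1-\theta}.$$
Iterate this along $\rho_j=\frac\delta2(1+k^j)$, where $k\in(0,1)$ and $k^m>\frac12$. Since $Y(\delta/2)<\infty$, we get $Y(\delta)\le C_\delta\sum_{j\ge0}(2k^m)^{-j}$. This bound is finite and independent of $n$.

(b) Denote the left side by $s_\infty^p$ and assume that $s_\infty>0$. Fix $0<a<\tau(0)$ and take $\delta$ from Lemma \ref{lem-cap}. Let $\rho$ be small. Let $r_n$ maximize $r^\nu v_n^*(r)$ on $(0,\rho]$, and put $t_n=v_n^*(r_n)$ and $s_n=r_n^\nu t_n$. We pass to a subsequence with $\lim s_n\ge s_\infty$.

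By the choice of $r_n$ we have $v_n^*\le v_n^{(r_n)}$ in $B_\rho$. So Lemma \ref{lem-split}, \eqref{tail} and \eqref{apriori} give
\begin{equation}\label{Qupper}
Q_{r_n}[v_n]\le1+S\|v_n\|_{p^*}^{p-p^*}\int_{B_\rho^c}(C|x|^{-\nu})^{p^*}\dx=1+o(1).
\end{equation}
The set $\{v_n\ge t_n\}$ has measure at least $|B_{r_n}|$. By (a), its part outside $B_\delta$ has measure at most $Ct_n^{-p^*}=Cs_n^{-p^*}r_n^{N+\nu+p'}$. For large $n$ its part inside $B_\delta$ thus has measure at least $(1-\eta_n)|B_{r_n}|$, where $\eta_n=C'r_n^{\nu+p'}$ and $C'$ does not depend on $\rho$. Apply Lemma \ref{lem-cap} to $\min\{v_n,t_n\}$ with $r=(1-\eta_n)^{1/N}r_n$. We obtain
$$Q_{r_n}[v_n]\ge\kappa s_n^p\big[(p-1)a(1-\eta_n)^{\nu p/N}-\eta_nr_n^{-\nu}\big]\ge\kappa s_n^p\big[(p-1)a-C''\rho^{p'}\big],$$
with $C''$ independent of $\rho$. Combine this with \eqref{Qupper}, and let $n\to\infty$, then $\rho\to0$, then $a\to\tau(0)$.
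\end{proof}

We now restate this in the form used below. Put
$$\beta(q)=\frac{(p-1)(p^*-q)}q,\qquad\text{so that}\qquad\frac1q=\frac{\beta(q)}{\bar p}+\frac{1-\beta(q)}{p^*}.$$
Under the rescaling \eqref{rescale} we have $\|u_n\|_q^p=\eps_n^{\nu\beta(q)}\|\tilde u_n\|_q^p$.

\begin{prop}\label{prop-lower}
Let $0\le u_n\in\Wo$ with $\|u_n\|_{p^*}=\|U\|_{p^*}$ and $D_n:=\D[u_n]\to0$. Along a subsequence, \eqref{rescale} holds with $\eps_n\to0$ and $z_n\to x_0\in\overline\Omega$, and Proposition \ref{prop-local} applies to $v_n=D_n^{-1/p}u_n$. Moreover:
\begin{enumerate}
\item[(a)] $\Lambda_n:=\eps_n^{-\nu}D_n\to\Lambda$, where $(p-1)\kappa\tau(x_0)\le\Lambda\le\infty$.
\item[(b)] If $\bar p<q<p^*$, then $\Lambda_n^{-\beta(q)/p}\,\tilde u_n\to\Lambda^{-\beta(q)/p}\,U$ in $L^q(\R^N)$. The limit is zero if $\Lambda=\infty$.
\item[(c)] If $x_0\in\Omega$ and $|\Delta_p\tilde u_n|\le k(\tilde u_n^{p-1}+\tilde u_n^{p^*-1})$ in $\Omega_n:=(\Omega-z_n)/\eps_n$ with $k$ independent of $n$, then $\tilde u_n\to U$ uniformly. In particular, $\eps_n^{(N-p)/p}\|u_n\|_\infty\to1$.
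\end{enumerate}
\end{prop}

\begin{proof}
We use (P1). Since $U>0$ and $\tilde u_n=0$ outside $\Omega_n$, we have $|\Omega_n|\to\infty$, and $\Omega_n$ meets $B_1$ for large $n$. So $\eps_n\to0$, and along a subsequence $z_n\to x_0\in\overline\Omega$ and $\Lambda_n\to\Lambda\in[0,\infty]$. Clearly $v_n$ concentrates at $x_0$. For $\ell>0$,
\begin{equation}\label{scale}
(\eps_n\ell)^\nu v_n^*(\eps_n\ell)=\Lambda_n^{-1/p}\,\ell^\nu\,\tilde u_n^*(\ell).
\end{equation}
Rearrangement is a contraction in $L^{p^*}$. So the monotone functions $\tilde u_n^*$ converge to $U$ in $L^{p^*}$, and hence at every $\ell>0$. Since $\ell^\nu U(\ell)\to1$ as $\ell\to\infty$, Proposition \ref{prop-local}(b) gives (a). In particular $\Lambda>0$.

By \eqref{apriori} and \eqref{scale}, $\|\tilde u_n-U\|_{\bar p,\infty}\le C\Lambda_n^{1/p}$. The interpolation inequality $\|f\|_q\le C\|f\|_{\bar p,\infty}^{\beta(q)}\|f\|_{p^*}^{1-\beta(q)}$ gives $\|\tilde u_n-U\|_q=o(\Lambda_n^{\beta(q)/p})$. This proves (b).

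For (c), fix $\rho$ such that $\|U\|_{L^{p^*}(B_\rho(y))}\le\eta_0/2$ for all $y$. By (P3)(b),
$$\tilde u_n(y)\le C\|U\|_{L^{p^*}(B_\rho(y))}+o(1)\quad\text{uniformly in }y\in\R^N.$$
So the $\tilde u_n$ are bounded, and they are small when $|y|$ and $n$ are large. The sets $\Omega_n$ exhaust $\R^N$, so (P3)(c) gives locally uniform convergence. Together these facts prove (c).
\end{proof}

\subsection{\bf Upper bounds}
The bound in Proposition \ref{prop-lower}(a) is reached at every point of $\Omega$.

\begin{prop}\label{prop-upper}
Let $x\in\Omega$. There are $0\le\varphi_\eps\in\Wo$ with $\|\varphi_\eps\|_{p^*}=\|U\|_{p^*}$ such that, as $\eps\to0$,
\begin{equation}\label{test}
\D[\varphi_\eps]\le\big((p-1)\kappa\tau(x)+o(1)\big)\eps^\nu .
\end{equation}
The functions $\tilde\varphi_\eps=\eps^{(N-p)/p}\varphi_\eps(x+\eps\,\cdot\,)$ satisfy $\tilde\varphi_\eps\le2U$ for small $\eps$, and $\tilde\varphi_\eps\to U$ a.e. If $N=p^2$ and $W\in C(\overline\Omega)$, then
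\begin{equation}\label{testlog}
\int_\Omega W\varphi_\eps^p\,\mathrm{d}y=\big(N\omega_NW(x)+o(1)\big)\,\eps^p|\log\eps| .
\end{equation}
\end{prop}

\begin{proof}
Let $x=0$ and $\tau=\tau(0)=R^{-\nu}$. Write $V_\eps(y)=h_\eps(|y|^{-\nu})$. Then $h_\eps(0)=0$ and $h_\eps'(t)=(1+\eps^{p'}t^{p'/\nu})^{-1-\nu/p'}$, so $h_\eps$ is increasing and concave. Define
$$g_\eps=h_\eps(G_0+\tau)-h_\eps(\tau).$$
By \eqref{coarea}, $g_\eps\in\Wo$ and $\|\nabla g_\eps\|_p^p=\kappa\int_\tau^\infty(h_\eps')^p\,\mathrm{d}t=\|\nabla\psi_{\eps,R}\|_p^p$. By \eqref{level}, $g_\eps^*\ge\psi_{\eps,R}$. Hence $\D[g_\eps]\le\D[\psi_{\eps,R}]$.

Concavity gives $g_\eps\le h_\eps(G_0)\le V_\eps$. Moreover, $\eps^\nu h_\eps(t)=h_1(\eps^\nu t)$ and $\eps^\nu G_0(\eps y)\to|y|^{-\nu}$. Thus $\eps^\nu g_\eps(\eps y)\to U(y)$ for $y\neq0$. Put $\varphi_\eps=c_\eps\eps^{\nu/p}g_\eps$, with $c_\eps$ fixed by the normalization. Then $c_\eps\to1$ by dominated convergence, and \eqref{test} follows from Lemma \ref{lem-psi}.

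If $N=p^2$, then $\nu=p$. Both $\int_\Omega V_\eps^p$ and $\int\psi_{\eps,R}^p$ equal $(N\omega_N+o(1))|\log\eps|$, and $\int g_\eps^p$ lies between them. The $g_\eps$ are uniformly bounded outside any neighborhood of $0$, so \eqref{testlog} follows.
\end{proof}

\section{\bf The nearly critical exponent}\label{sec-sub}

\begin{proof}[\bf Proof of Theorem \ref{thm-sub}]
Let $q=p^*-\alpha$, $\beta=\beta(q)=(p-1)\alpha/q$ and $I=\|\nabla U\|_p^p$. For $s<p^*$ put
$$H_s[u]=\frac p{\beta(s)}\log\frac{\|u\|_{p^*}}{\|u\|_s}.$$
Since $\log\|u\|_s$ is convex in $1/s$, the quantity $H_s[u]$ is nondecreasing in $s$. Differentiation shows that $H_s[U]\to b$ as $s\to p^*$. If $\|u\|_{p^*}=\|U\|_{p^*}$, then
\begin{equation}\label{identity}
\frac1\beta\log\frac{\|\nabla u\|_p^p}{S\|u\|_q^p}=\frac1\beta\log\Big(1+\frac{\D[u]}I\Big)+H_q[u].
\end{equation}
We estimate $\Theta(\alpha)=\beta^{-1}\log(S_\alpha/S)+\log(I\beta)$ from both sides.

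\smallskip
{\em Upper bound.} Fix $x\in\Omega$ and take $\varphi_\eps$ with $(p-1)\kappa\tau(x)\eps^\nu=I\beta$. Fix $s\in(\bar p,p^*)$. For small $\alpha$ we have $|\tilde\varphi_\eps^{\,q}-\tilde\varphi_\eps^{\,p^*}|\le C\alpha U^s$, and $U^s$ is integrable. By dominated convergence,
$$\int\tilde\varphi_\eps^{\,q}=\int U^{p^*}-\alpha\int U^{p^*}\log U+o(\alpha)=\int U^q+o(\alpha).$$
Hence $H_q[\varphi_\eps]=H_q[\tilde\varphi_\eps]-\nu\log\eps=b-\nu\log\eps+o(1)$. Insert this and \eqref{test} in \eqref{identity}, and take the infimum over $x$:
\begin{equation}\label{Theta-up}
\limsup_{\alpha\to0_+}\Theta(\alpha)\le1+b+\log\big((p-1)\kappa\tau_\Omega\big).
\end{equation}

{\em Lower bound.} Let $\alpha=\alpha_n\to0$ and write $w_\alpha=c_nu_n$ with $\|u_n\|_{p^*}=\|U\|_{p^*}$. By \eqref{Theta-up}, $\limsup S_\alpha\le S$. By H\"older's inequality, $\|u_n\|_q\le(1+o(1))\|u_n\|_{p^*}$. Therefore $S_\alpha\to S$, $D_n\to0$ and $\|u_n\|_q\to\|U\|_{p^*}$. By \eqref{eq-sub} and (P1),
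$$S_\alpha=N\nu^{p-1}\|w_\alpha\|_q^{q-p},\qquad S=N\nu^{p-1}\|U\|_{p^*}^{p^*-p},$$
so $c_n\to1$. Pass to the subsequence of Proposition \ref{prop-lower} and put $\xi_n=D_n/(I\beta)$. Then \eqref{identity} reads
\begin{equation}\label{Theta-low}
\Theta(\alpha_n)=\big[(1+o(1))\xi_n-\log\xi_n\big]+\big[\log D_n+H_q[u_n]\big].
\end{equation}
The first bracket has lower limit at least $1$, and it tends to $1$ only if $\xi_n\to1$. For fixed $s\in(\bar p,p^*)$ and large $n$, the second bracket is at least
$$\log D_n+H_s[u_n]=\log\Lambda_n+H_s[\tilde u_n].$$
By Proposition \ref{prop-lower}(b) this tends to $\log\Lambda+H_s[U]$, also when $\Lambda=\infty$. Letting $s\to p^*$, we see that the second bracket has lower limit at least $\log\Lambda+b$. Now compare \eqref{Theta-low} with \eqref{Theta-up} and use Proposition \ref{prop-lower}(a). We get
$$\tau(x_0)=\tau_\Omega,\qquad\Lambda=(p-1)\kappa\tau_\Omega,\qquad\xi_n\to1,\qquad\Theta(\alpha_n)\to1+b+\log\Lambda .$$
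In particular $x_0\in\Omega$, and $\alpha_n\eps_n^{-\nu}=\alpha_n\Lambda_n/(I\beta\xi_n)\to L$. The sequence $(\alpha_n)$ was arbitrary, so (3) follows.

\smallskip
{\em Rate and profile.} In $\Omega_n$ we have
$$-\Delta_p\tilde u_n=k_n\tilde u_n^{q-1},\qquad k_n=N\nu^{p-1}c_n^{q-p}\eps_n^{\alpha_n(N-p)/p}\to N\nu^{p-1}.$$
By Proposition \ref{prop-lower}(c), $\eps_n^\nu\|w_{\alpha_n}\|_\infty^{p'}\to1$. This proves (2).

It remains to apply Lemma \ref{lem-green} to $g_n=\eps_n^{-\nu/p}u_n=\Lambda_n^{1/p}v_n$. By Proposition \ref{prop-local}(a), $\|u_n\|_{L^{p^*}(\Omega\setminus B_\delta(x_0))}=O(\eps_n^{\nu/p})$ for every $\delta>0$. By (P3)(b) the same bound holds in $L^\infty$. Hence
$$\mu_n=-\Delta_pg_n=N\nu^{p-1}(c_nu_n)^{q-p}g_n^{p-1}$$
tends to zero uniformly away from $x_0$. Since $\bar p<p^*-1$, we can fix $s\in(\bar p,p^*-1)$. Then $\tilde u_n\to U$ uniformly and in $L^s$, and so
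$$\mu_n(\Omega)=k_n\int\tilde u_n^{q-1}\to N\nu^{p-1}\int U^{p^*-1}=\kappa .$$
Thus $g_n\to G_{x_0}$, which completes the proof of (1).
\end{proof}

\section{\bf Weak coupling}\label{sec-weak}

The upper bounds below show that $\lambda(\alpha)<0$, so minimizers exist for small $\alpha$ by (P1). Given $\alpha_n\to0$, put $u_n=u_{\alpha_n}$. Then
\begin{equation}\label{min}
0>\|U\|_{p^*}^p\,\lambda(\alpha_n)=D_n-\alpha_n\int_\Omega Wu_n^p\dx .
\end{equation}
Hence $D_n\to0$, and we pass to the subsequence of Proposition \ref{prop-lower}.

\subsection{\bf The case $p^2<N$}
\begin{proof}[\bf Proof of Theorem \ref{thm-weak} for $N>p^2$]
Here $\nu>p>\bar p$, $\beta(p)=p/\nu$ and $\frac\nu{\nu-p}=\frac{N-p}{N-p^2}$. For $k>0$ let
$$m(k)=\min_{y\ge0}\,(y-ky^{p/\nu})=-\frac{\nu-p}p\Big(\frac{pk}\nu\Big)^{\frac\nu{\nu-p}}.$$
The minimum is attained only at $y=(pk/\nu)^{\nu/(\nu-p)}$.

Let $x\in\Omega$ with $W(x)>0$. By dominated convergence, $\int W\varphi_\eps^p=(W(x)\|U\|_p^p+o(1))\eps^p$. Use \eqref{test} with $(p-1)\kappa\tau(x)\eps^\nu=y\alpha^{\nu/(\nu-p)}$, and optimize over $y$ and $x$. This gives
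\begin{equation}\label{lam-up}
\limsup_{\alpha\to0_+}\alpha^{-\frac\nu{\nu-p}}\|U\|_{p^*}^p\,\lambda(\alpha)\le m(K).
\end{equation}
For the minimizers, Proposition \ref{prop-lower}(b) with $q=p$ gives
$$\int_\Omega Wu_n^p\dx=(K_0+o(1))D_n^{p/\nu},\qquad K_0=W(x_0)\|U\|_p^p\,\Lambda^{-p/\nu}.$$
By Proposition \ref{prop-lower}(a), $K_0\le K$. With $y_n=\alpha_n^{-\nu/(\nu-p)}D_n$, equation \eqref{min} becomes
$$\alpha_n^{-\frac\nu{\nu-p}}\|U\|_{p^*}^p\,\lambda(\alpha_n)=y_n-(K_0+o(1))\,y_n^{p/\nu}.$$
Since $m$ is strictly decreasing, \eqref{lam-up} forces $K_0=K$. The left side then tends to $m(K)$, and $y_n\to(pK/\nu)^{\nu/(\nu-p)}$. The equality $K_0=K$ means that $\Lambda=(p-1)\kappa\tau(x_0)<\infty$ and that $M$ is attained at $x_0\in\Omega$. Since $D_n=\Lambda_n\eps_n^\nu$, the limit of $y_n$ gives
$$\alpha_n\eps_n^{p-\nu}\to\frac{\nu\Lambda}{p\,\|U\|_p^p\,W(x_0)}.$$
Finally,
$$-\Delta_pu_n=\alpha_nWu_n^{p-1}+(S+\lambda(\alpha_n))\|U\|_{p^*}^{p-p^*}u_n^{p^*-1}.$$
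So Proposition \ref{prop-lower}(c) applies and turns the last limit into the stated blow-up rate.
\end{proof}

\subsection{\bf The case $N=p^2$}
\begin{proof}[\bf Proof of Theorem \ref{thm-weak} for $N=p^2$]
Now $\nu=p$ and $\kappa=N\omega_Np^{p-1}$. Let $x\in\Omega$ with $W(x)>0$, let $\eta>0$, and define $\eps$ by
$$\alpha\log(1/\eps)=(1+\eta)(p-1)p^{p-1}\,\tau(x)/W(x).$$
By \eqref{test} and \eqref{testlog}, $\lambda(\alpha)\le-c\eps^p$ for small $\alpha$, with $c>0$ independent of $\alpha$. Optimizing over $\eta$ and $x$, we get
\begin{equation}\label{log-up}
\limsup_{\alpha\to0_+}\alpha\log\frac1{|\lambda(\alpha)|}\le\frac{(p-1)p^p}M .
\end{equation}

For the minimizers, let $v_n=D_n^{-1/p}u_n$ and fix $\rho\in(0,1)$. We split $\int(v_n^*)^p$ at the radii $D_n^{1/p}$ and $\rho$. The inner part is bounded by H\"older's inequality, and the outer part is bounded by \eqref{apriori}. Hence
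$$\int_\Omega v_n^p\dx\le C_\rho+\frac{N\omega_N}p\,|\log D_n|\,\sup_{0<r\le\rho}\big(r^\nu v_n^*(r)\big)^p .$$
By Proposition \ref{prop-local}(a), the integral of $v_n^p$ outside any neighborhood of $x_0$ stays bounded. So Proposition \ref{prop-local}(b) gives
$$\limsup_{n\to\infty}\frac1{|\log D_n|}\int_\Omega Wv_n^p\dx\le\frac{M_0}{(p-1)p^p},\qquad M_0=\frac{W(x_0)_+}{\tau(x_0)}\le M .$$
By \eqref{min} we have $\alpha_n\int Wv_n^p>1$ and $|\lambda(\alpha_n)|\le CD_n|\log D_n|$. Therefore
$$\liminf_{n\to\infty}\alpha_n\log\frac1{|\lambda(\alpha_n)|}\ge\liminf_{n\to\infty}\alpha_n|\log D_n|\ge\frac{(p-1)p^p}{M_0},$$
where the right side is $\infty$ if $M_0=0$. Comparison with \eqref{log-up} gives $M_0=M$, hence $x_0\in\Omega$, and it gives the stated limit.
\end{proof}

\begin{rem}
Our arguments use minimality. For $p=2$, the results of \cite{han,rey} cover all families of solutions that are optimizing for $S$, and these concentrate at critical points of $\tau$. We do not prove the analogue for $p\ne2$. We also do not determine the optimal constant in \eqref{weak} for a given domain other than a ball, or the one in \eqref{weakgrad} for $p\neq2$.
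\end{rem}

\appendix
\section{\bf The sharp gradient remainder for $p=2$}\label{app}

Brezis and Lieb \cite{bl} measure the gradient by the weak $L^{N/(N-1)}$ norm
$$[\nabla u]=\sup_A|A|^{-1/N}\int_A|\nabla u|\dx .$$
A variant of their extension argument gives the optimal constant.

\begin{prop}
Let $p=2<N$ and let $\Omega$ be open with finite measure. Then
$$\D[u]\ge(N-1)^{-2}\,|\Omega|^{-\frac{N-2}N}\,[\nabla u]^2,\qquad u\in W^{1,2}_0(\Omega).$$
The constant is optimal if $\Omega$ is a ball.
\end{prop}

\begin{proof}
We may assume that $u\ge0$ and $|\Omega|=|B_1|$. For $f\in L^2(\Omega)$, write the conditional expectation of $f$ given $u$ as $\hat f(u)$, and put $Tf=\hat f(u^*)$ on $B_1$. The map $T$ is linear and positive. It preserves constants and integrals, and it does not increase $L^2$ norms. The coarea formula and the isoperimetric inequality give
$$\int_{B_1} h(u^*)|\nabla u^*|\dx\le\int_\Omega h(u)|\nabla u|\dx$$
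for bounded Borel $h\ge0$. Since $|\nabla u^*|$ is a.e.\ a function of $u^*$, it follows that $|\nabla u^*|\le T|\nabla u|$.

Let $A\subset\Omega$ with $|A|=|B_r|$, and let $k>0$. Put $g=T\big||\nabla u|-k\mathbf 1_A\big|$ and $\theta=T\mathbf 1_A$. Then $|\nabla u^*|\le g+k\theta$. Since $0\le\theta\le1$ and $\int_{B_1}\theta=|B_r|$, we have $\int_0^1\theta(\rho)\,\mathrm{d}\rho\le r$. So $u^*$ lies below the function that equals $kr+\int_{|x|}^1g(\rho)\,\mathrm{d}\rho$ in $B_1$ and $kr|x|^{2-N}$ outside. The Sobolev inequality for that function gives
$$S\|u\|_{2^*}^2\le\|g\|_2^2+\kappa k^2r^2\le\|\nabla u\|_2^2-2k\int_A|\nabla u|\dx+k^2\big(|A|+\kappa r^2\big).$$
Here $\kappa=N(N-2)\omega_N$ and $r\le1$, so $|A|+\kappa r^2\le(N-1)^2\omega_Nr^2$. Optimizing over $k$ gives
$$\Big(\int_A|\nabla u|\dx\Big)^2\le(N-1)^2\,\omega_N^{1-2/N}\,|A|^{2/N}\,\D[u],$$
which is the claimed inequality.

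For optimality, let $\Omega=B_1$ and $u_\eps=\psi_{\eps,1}+(1-|x|)_+$, and put $g_\eps=V_\eps-u_\eps$. Expanding the square and using \eqref{tangent}, we get
$$\D[u_\eps]\le\|\nabla g_\eps\|_2^2\to\omega_N+\kappa=(N-1)^2\omega_N .$$
Also $\int_{B_1}|\nabla u_\eps|\dx\to\kappa+\omega_N$. So equality holds in the limit, with $A=B_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ae1} S.~Angeloni and P.~Esposito, The Green function for $p$-Laplace operators, arXiv:2203.01206.

\bibitem{ae2} S.~Angeloni and P.~Esposito, The quasi-linear Brezis--Nirenberg problem in low dimensions, arXiv:2304.14215.

\bibitem{au} T.~Aubin, Probl\`emes isop\'erim\'etriques et espaces de Sobolev, J. Differential Geom. 11 (1976), 573--598.

\bibitem{b6} P.~B\'enilan, L.~Boccardo, T.~Gallou\"et, R.~Gariepy, M.~Pierre and J.~L.~V\'azquez, An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations, Ann. Scuola Norm. Sup. Pisa 22 (1995), 241--273.

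\bibitem{be} G.~Bianchi and H.~Egnell, A note on the Sobolev inequality, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{bl} H.~Brezis and E.~H.~Lieb, Sobolev inequalities with remainder terms, J. Funct. Anal. 62 (1985), 73--86.

\bibitem{bn} H.~Brezis and L.~Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{bp} H.~Brezis and L.~A.~Peletier, Asymptotics for elliptic equations involving critical growth, in: Partial Differential Equations and the Calculus of Variations, Vol.~I, Birkh\"auser, 1989, 149--192.

\bibitem{dkp} U.~Das, H.~Kova\v{r}\'{\i}k and Y.~Pinchover, On the behavior of the ground state energy under weak perturbation of critical quasilinear operators in $\R^N$, arXiv preprint, August 2025.

\bibitem{dt} S.~Deng and X.~Tian, A note on the $L^p$-Sobolev inequality, arXiv:2401.00464.

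\bibitem{ept} H.~Egnell, F.~Pacella and M.~Tricarico, Some remarks on Sobolev inequalities, Nonlinear Anal. 13 (1989), 671--681.

\bibitem{fz} A.~Figalli and Y.~R.-Y.~Zhang, Sharp gradient stability for the Sobolev inequality, Duke Math. J. 171 (2022), 2407--2459.

\bibitem{fl} M.~Flucher, Variational Problems with Concentration, Birkh\"auser, 1999.

\bibitem{fgm} M.~Flucher, A.~Garroni and S.~M\"uller, Concentration of low energy extremals: identification of concentration points, Calc. Var. Partial Differential Equations 14 (2002), 483--516.

\bibitem{fm} M.~Flucher and S.~M\"uller, Concentration of low energy extremals, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 16 (1999), 269--298.

\bibitem{fw} M.~Flucher and J.~Wei, Semilinear Dirichlet problem with nearly critical exponent, asymptotic location of hot spots, Manuscripta Math. 94 (1997), 337--346.

\bibitem{fkk} R.~L.~Frank, T.~K\"onig and H.~Kova\v{r}\'{\i}k, Energy asymptotics in the Brezis--Nirenberg problem: the higher-dimensional case, Math. Eng. 2 (2020), 119--140.

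\bibitem{gp} J.~Garc\'{\i}a Azorero and I.~Peral Alonso, On limits of solutions of elliptic problems with nearly critical exponent, Comm. Partial Differential Equations 17 (1992), 2113--2126.

\bibitem{gv} M.~Guedda and L.~V\'eron, Quasilinear elliptic equations involving critical Sobolev exponents, Nonlinear Anal. 13 (1989), 879--902.

\bibitem{han} Z.-C.~Han, Asymptotic approach to singular solutions for nonlinear elliptic equations involving critical Sobolev exponent, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991), 159--174.

\bibitem{he} J.~Hersch, Transplantation harmonique, transplantation par modules, et th\'eor\`emes isop\'erim\'etriques, Comment. Math. Helv. 44 (1969), 354--366.

\bibitem{kv} S.~Kichenassamy and L.~V\'eron, Singular solutions of the $p$-Laplace equation, Math. Ann. 275 (1986), 599--615.

\bibitem{kp} M.~C.~Knaap and L.~A.~Peletier, Quasilinear elliptic equations with nearly critical growth, Comm. Partial Differential Equations 14 (1989), 1351--1383.

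\bibitem{lb} G.~M.~Lieberman, Boundary regularity for solutions of degenerate elliptic equations, Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem{li} P.-L.~Lions, The concentration-compactness principle in the calculus of variations. The limit case, Part 1, Rev. Mat. Iberoamericana 1 (1985), 145--201.

\bibitem{rey} O.~Rey, Proof of two conjectures of H.~Brezis and L.~A.~Peletier, Manuscripta Math. 65 (1989), 19--37.

\bibitem{se} J.~Serrin, Local behavior of solutions of quasi-linear equations, Acta Math. 111 (1964), 247--302.

\bibitem{ta} G.~Talenti, Best constant in Sobolev inequality, Ann. Mat. Pura Appl. 110 (1976), 353--372.

\bibitem{tr} N.~S.~Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, Comm. Pure Appl. Math. 20 (1967), 721--747.

\end{thebibliography}
\end{document}
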